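\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Hess{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Non-existence of minimal graphic functions]{A short proof of a
non-existence theorem for minimal graphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteras, Heinonen, and Holopainen showed that positive entire minimal graphs
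of at most linear growth over a complete one-ended manifold of asymptotically
non-negative sectional curvature are horizontal. We give a short and elementary
proof, which needs no growth assumption. It rests on a Cheng--Yau estimate for
the height function, obtained from the tangent of half the angle of inclination
of the graph.
\end{abstract}
\maketitle

\section{Introduction}

Which complete Riemannian manifolds $M$ carry a non-constant positive solution
of the minimal graph equation
\begin{equation}\label{mingraph}
  \dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\,?
\end{equation}
Euclidean space does not, by the theorem of Bombieri, De Giorgi, and Miranda
\cite{BDM}. Neither does any manifold of non-negative Ricci curvature. This was
proved in \cite{RSS} under an additional lower bound on the sectional curvature,
and in \cite{CMMR} and \cite{Ding} in general.

A small amount of negative curvature can change the answer. On a
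Cartan--Hadamard manifold the \emph{asymptotic Dirichlet problem} asks for a
solution that extends continuously to the sphere at infinity with prescribed
values. Casteras, Heinonen, and Holopainen \cite{CHH} solved it on rotationally
symmetric manifolds with radial curvatures at most $-c/(r^2\log r)$ at large
distance $r$, where $c>1/2$ in dimensions $n\ge3$. Their main non-existence
result, \cite[Theorem 1.1]{CHH}, shows that this rate of decay is almost optimal.
It is the following theorem, with the additional hypothesis that $u$ grows at
most linearly.

\begin{thm}\label{main}
Suppose that the complete Riemannian manifold $M$ has exactly one end and that
its sectional curvature is asymptotically non-negative. Then every solution
$u\colon M\to\R$ of \eqref{mingraph} with $\inf_M u>-\infty$ is constant.
Consequently, on a Cartan--Hadamard manifold of asymptotically non-negative
sectional curvature, the asymptotic Dirichlet problem has no solution for any
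non-constant boundary data.
\end{thm}

The curvature condition is recalled in Definition~\ref{def-ansc}. It holds, for
example, if the sectional curvatures are at least $-Cr^{-2}(\log r)^{-1-\ve}$
for large $r$, with $C,\ve>0$.

The purpose of this note is to give a simple proof of Theorem~\ref{main}. Its
analytic part is the estimate
\begin{equation}\label{CY}
  \frac{|\nabla u(p)|}{\sqrt{1+|\nabla u(p)|^2}}\le\frac{12n}{R}\,u(p)
\end{equation}
for positive solutions on a ball $B(p,R)$ with sectional curvatures at least
$-R^{-2}$; see Proposition~\ref{gradest}. This says nothing when $u(p)/R$ is
large. Where $u$ is small, however, it bounds $|\nabla\log u|$ and integrates to
a Harnack inequality. That is enough: if $\inf_M u=0$, then $u$ is small at some
point of every large sphere, and the smallness propagates along the sphere.

The proof in \cite{CHH} first bounds $|\nabla u|$ by Korevaar's method
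\cite{Kor}, using the linear growth. It then applies Moser's iteration, based on
the Bishop--Gromov theorem and Buser's inequality, and concludes with the
connectivity and covering theorems of Abresch \cite{Ab} and Kasue \cite{Kas}.
We use none of these results. Besides the maximum principle and the first
variation formula, we quote only the Hessian comparison theorem and the Jacobi
equation, which are stated in \eqref{hess} and \eqref{jacobi}.

Among later works the closest is that of Ding \cite{Ding}. He proves that
positive solutions are constant, with no growth assumption, whenever $M$
satisfies volume doubling and an $L^1$ Neumann--Poincar\'e inequality. To do so
he establishes Sobolev and Poincar\'e inequalities on the graph and runs the
De Giorgi--Nash--Moser iteration there. For the manifolds of Theorem~\ref{main},
volume doubling and the $L^2$ Poincar\'e inequality are due to Grigor'yan and
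Saloff-Coste \cite{GS}. The removal of the growth assumption is therefore to be
expected, and we claim no priority for it; our contribution is the proof.

Several ideas below are borrowed. Chaining Harnack inequalities along a sphere
and then applying the maximum principle is the scheme of \cite{CHH}, and it is
familiar from the theory of harmonic functions; see \cite{LT,GS}.
Lemmas~\ref{spread} and~\ref{chain} are weak forms of facts from \cite{Ab,Kas}.
We prove them directly, the first by the usual estimate for gradient curves of a
semiconcave function (cf.\ \cite{Pet}). The proof of \eqref{CY} follows the
method of Yau \cite{Yau} and Cheng and Yau \cite{CY}, including the refined Kato
inequality. The difficulty of exploiting that inequality on minimal graphs is
discussed in \cite{CMMR}. We get around it by working with the bounded function
$\tan(\theta/2)$, where $\theta$ is the angle of inclination of the graph, in
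place of the customary $1/\cos\theta$. For surfaces in $\R^3$ this function is
classical, being the modulus of the stereographically projected Gauss map;
related functions of $\theta$ appear in the recent proof of Bernstein's theorem
in \cite{AM}. We do not know an earlier source for \eqref{CY}.

\section{Preliminaries and definitions}\label{sec-prelim}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension
$n\ge2$, with sectional curvature $K$. We fix $o\in M$ and write $r=d(o,\cdot)$.
Geodesics have unit speed, and a \emph{ray} is a minimizing geodesic
$\gamma\colon[0,\infty)\to M$ with $\gamma(0)=o$.

\begin{defin}\label{def-ansc}
The manifold $M$ has \emph{one end} if the complement of each compact set has
exactly one unbounded component. Its sectional curvature is \emph{asymptotically
non-negative}, (ANSC) for short, if $K\ge-\lambda(r)$ on $M$ for a continuous
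non-increasing function $\lambda\ge0$ with
\[
  \int_0^\infty s\lambda(s)\,ds<\infty .
\]
\end{defin}

We recall the Hessian comparison theorem \cite[Theorem A]{GW}. Let
$\rho=d(p,\cdot)$ and suppose that $K\ge-\kappa(\rho)$ along a minimizing
geodesic $\gamma$ from $p$ to $x\ne p$, where $\kappa\ge0$ is continuous. Let
$f''=\kappa f$, $f(0)=0$, $f'(0)=1$. If $x$ is not a cut point of $p$, then at $x$
\begin{equation}\label{hess}
  \Hess\rho\le\frac{f'(\rho)}{f(\rho)}\,(g-d\rho\otimes d\rho).
\end{equation}
Cut points are handled by Calabi's trick \cite{Cal}. For small $\ve>0$ the
function $\rho_\ve=\ve+d(\gamma(\ve),\cdot)$ is smooth near $x$, and
$\rho_\ve\ge\rho$ with equality at $x$. By comparison from the point
$\gamma(\ve)$, it satisfies \eqref{hess} at $x$ up to an error that tends to $0$
with $\ve$. Thus \eqref{hess} holds at cut points \emph{in the support sense}.

The first lemma says that minimizing geodesics from $o$ diverge at most linearly.

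\begin{lem}\label{spread}
If $M$ satisfies (ANSC), there is a constant $L\ge1$ such that any two
minimizing geodesics $\alpha,\beta\colon[0,t]\to M$ starting at $o$ satisfy
\begin{equation}\label{spread1}
  \frac{d(\alpha(t),\beta(t))}{t}\le L\,\frac{d(\alpha(s),\beta(s))}{s},
  \qquad 0<s\le t.
\end{equation}
In particular, letting $s\to0$,
\begin{equation}\label{spread2}
  d(\alpha(t),\beta(t))\le Lt\,|\alpha'(0)-\beta'(0)|.
\end{equation}
\end{lem}

\begin{proof}
Let $f''=\lambda f$, $f(0)=0$, $f'(0)=1$. Then $f$ is convex, so
$\tau\le f(\tau)\le\tau f'(\tau)$ and $(\log f')'(\tau)\le\tau\lambda(\tau)$. Hence
\[
  1\le f'\le a:=\exp\int_0^\infty\tau\lambda(\tau)\,d\tau .
\]
Put $F(\tau)=\int_0^\tau f$. By \eqref{hess},
\begin{equation}\label{hessF}
  \Hess F(r)\le f'(r)\,g
\end{equation}
in the support sense. This includes the point $o$, where the Hessian equals $g$.

The function $\ell(\tau)=d(\alpha(\tau),\beta(\tau))$ is Lipschitz. Let
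$\tau\in(0,t)$ be a point at which it is differentiable and positive, and let
$\sigma\colon[0,\ell]\to M$ be a minimizing geodesic from $\alpha(\tau)$ to
$\beta(\tau)$. Along $\sigma$ we have $r\le\tau+\ell/2\le2\tau$. So if
$h=F\circ r\circ\sigma$, then $h(\xi)-f'(2\tau)\xi^2/2$ is concave by
\eqref{hessF}. The function $r$ is smooth near the endpoints of $\sigma$, and
its gradients at these points are $\alpha'(\tau)$ and $\beta'(\tau)$. The first
variation formula gives
\begin{align*}
  f(\tau)\,\ell'(\tau)
  &\le f(\tau)\bigl(\ang{\beta'(\tau),\sigma'(\ell)}
      -\ang{\alpha'(\tau),\sigma'(0)}\bigr)\\
  &=h'(\ell)-h'(0)\le f'(2\tau)\,\ell(\tau).
\end{align*}
The resulting inequality also holds at points of differentiability where
$\ell=0$, since $\ell'=0$ there. As $f(\tau)\ge\tau$, we obtain
\[
  \Bigl(\frac{\ell}{f}\Bigr)'\le\frac{f'(2\tau)-f'(\tau)}{\tau}\cdot\frac{\ell}{f}
\]
almost everywhere. Moreover,
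\[
  \int_s^t\frac{f'(2\tau)-f'(\tau)}{\tau}\,d\tau
  =\int_t^{2t}\frac{f'(\tau)}{\tau}\,d\tau-\int_s^{2s}\frac{f'(\tau)}{\tau}\,d\tau
  \le a\log2 .
\]
Therefore $\ell(t)/f(t)\le2^a\ell(s)/f(s)$, and \eqref{spread1} follows with
$L=a2^a$.
\end{proof}

The assumption on the number of ends enters only through the next lemma.

\begin{lem}\label{chain}
Suppose that $M$ satisfies (ANSC) and has one end, and let $x_j,y_j\in M$ satisfy
$r(x_j)=r(y_j)=j$ for $j=1,2,\dots$. Then there is an integer $m$ such that, for
infinitely many $j$, there are points $x_j=z_0,z_1,\dots,z_m=y_j$ with
$r(z_i)=j$ and $d(z_{i-1},z_i)\le j$ for $1\le i\le m$.
\end{lem}

\begin{proof}
By the \emph{cone} around a ray $\gamma$ we mean the open set
\[
  U_\gamma=\bigl\{x\in M\colon d\bigl(x,\gamma(r(x))\bigr)<r(x)/(2L)\bigr\}.
\]
Every sequence of points tending to infinity has a subsequence that lies in a
single cone. Indeed, join $o$ to the points by minimizing geodesics. A
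subsequence of the initial vectors converges to the initial vector of a ray, and
\eqref{spread2} applies.

It follows that the cones cover $M\setminus\bar B(o,R)$ for some $R$. Let $E$ be
the unique unbounded component of this set. Every ray eventually lies in $E$, so
every cone meets $E$. Since $E$ is connected and covered by the open cones, any
two cones are linked by a finite sequence of cones in which consecutive members
intersect.

Hence there are rays $\gamma_1,\dots,\gamma_{m-1}$ such that consecutive cones
$U_{\gamma_i}$ intersect and such that, for infinitely many $j$, both
$x_j\in U_{\gamma_1}$ and $y_j\in U_{\gamma_{m-1}}$. For these $j$ put
$z_i=\gamma_i(j)$, $1\le i\le m-1$. The first and last steps of the chain are
shorter than $j$ by the definition of a cone. For the other steps, fix
$w_i\in U_{\gamma_{i-1}}\cap U_{\gamma_i}$ and let $s_i=r(w_i)>0$. Then
$d(\gamma_{i-1}(s_i),\gamma_i(s_i))<s_i/L$, so \eqref{spread1} gives
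$d(z_{i-1},z_i)\le j$ as soon as $j\ge s_i$.
\end{proof}

\section{Non-existence of positive solutions}\label{sec-nonexist}

Let $u$ solve \eqref{mingraph} on an open subset of $M$. By elliptic regularity
$u$ is smooth. Its graph $S\subset M\times\R$ is a minimal hypersurface, with
upward unit normal $N$, shape operator $A$, gradient $\nabla^S$, and Laplacian
$\Delta^S$. Functions on $M$ are regarded as functions on $S$ by projection. Let
$e$ be the vertical unit vector field and
\[
  \nu=\ang{N,e}=(1+|\nabla u|^2)^{-1/2}\in(0,1].
\]
Since $e$ is parallel and $A$ is trace-free,
\begin{equation}\label{basic}
  \nabla^Su=e-\nu N,\quad |\nabla^Su|^2=1-\nu^2,\quad
  \nabla^S\nu=-A\nabla^Su,\quad \Delta^Su=0 .
\end{equation}
In particular, the left-hand side of \eqref{CY} is $|\nabla^Su(p)|$. By
minimality, a smooth function $\phi$ on $M$ satisfies
\begin{equation}\label{trace}
  \Delta^S\phi=\sum_{i=1}^n\Hess\phi(\hat e_i,\hat e_i),
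\end{equation}
where the $\hat e_i$ are the horizontal parts of an orthonormal frame of $S$.
Finally, $\nu$ solves the Jacobi equation (see e.g.\ \cite[Section 2]{CMMR})
\begin{equation}\label{jacobi}
  \Delta^S\nu=-\bigl(|A|^2+\overline{\Ric}(N,N)\bigr)\nu,
\end{equation}
in which $\overline{\Ric}$ denotes the Ricci tensor of the product metric.

Writing $\nu=\cos\theta$ with $0\le\theta<\pi/2$, we set
\[
  T=\tan\frac\theta2=\sqrt{\frac{1-\nu}{1+\nu}}=\frac{|\nabla^Su|}{1+\nu}.
\]
The key observation is that, however steep the graph is, $T$ satisfies the same
differential inequality as the length of the gradient of a harmonic function.

\begin{lem}\label{halfangle}
At every point where $T>0$ and $K\ge-1$, the function $\psi=\log T$ satisfies
\[
  \Delta^S\psi+|\nabla^S\psi|^2\ge\frac{|\nabla^S\psi|^2}{n-1}-(n-1).
\]
\end{lem}

\begin{proof}
Each eigenvalue $k$ of $A$ is minus the sum of the others, so
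$k^2\le(n-1)(|A|^2-k^2)$, that is, $k^2\le\frac{n-1}{n}|A|^2$. Since
$\nabla^S\psi=-\nabla^S\nu/(1-\nu^2)$, it follows from \eqref{basic} that
\[
  |\nabla^S\psi|^2\le\frac{n-1}{n}\cdot\frac{|A|^2}{1-\nu^2}.
\]
The horizontal part of $N$ has squared length $1-\nu^2$, so
$\overline{\Ric}(N,N)\ge-(n-1)(1-\nu^2)$. By the chain rule and \eqref{jacobi},
\[
  \Delta^S\psi
  =\nu\,\frac{|A|^2+\overline{\Ric}(N,N)}{1-\nu^2}-2\nu|\nabla^S\psi|^2
  \ge-\nu\Bigl(\frac{n-2}{n-1}|\nabla^S\psi|^2+n-1\Bigr).
\]
The claim follows because $\nu\le1$.
\end{proof}

\begin{prop}\label{gradest}
Let $u$ be a positive solution of \eqref{mingraph} in a neighbourhood of
$\bar B(p,R)$, and suppose that $K\ge-R^{-2}$ in $B(p,R)$. Then \eqref{CY} holds.
\end{prop}

\begin{proof}
Replacing $g$ by $R^{-2}g$ and $u$ by $u/R$, we may take $R=1$. We may also
assume that $T(p)>0$. Let $\rho=d(p,\cdot)$ and $\varphi=1-\rho^2$. The function
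\[
  h=\frac{\varphi\,T}{u}
\]
is continuous on $\bar B(p,1)$ and vanishes where $\rho=1$, so it has a positive
maximum at some $q\in B(p,1)$. If $q$ is a cut point of $p$, we replace $\rho$
near $q$ by $\rho_\ve$, with $\ve$ small. This leaves $h(q)$ unchanged, and $q$
remains a local maximum. In either case $h$ is now smooth near $q$. Since
$2\coth1<3$, \eqref{hess} gives $\Hess\rho^2\le3g$ at $q$; if $q=p$, this Hessian
is $2g$. By \eqref{trace}, we have at $q$
\[
  |\nabla^S\varphi|\le2,\qquad \Delta^S\varphi\ge-3n .
\]

The gradient of $\log h$ vanishes at $q$, which means that
\begin{equation}\label{crit}
  \nabla^S\log u=\nabla^S\psi+\nabla^S\log\varphi .
\end{equation}
Using $\Delta^Su=0$, then \eqref{crit}, and then Lemma~\ref{halfangle}, we find
at $q$
\begin{align*}
  0\ge\Delta^S\log h
  &=\Delta^S\psi+|\nabla^S\log u|^2-|\nabla^S\log\varphi|^2
     +\frac{\Delta^S\varphi}{\varphi}\\
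  &=\Delta^S\psi+|\nabla^S\psi|^2
     +\frac{2\ang{\nabla^S\psi,\nabla^S\varphi}+\Delta^S\varphi}{\varphi}\\
  &\ge\frac{|\nabla^S\psi|^2}{n-1}-(n-1)-\frac{4|\nabla^S\psi|+3n}{\varphi}.
\end{align*}
Multiply by $\varphi^2\le1$ and put $z=\varphi|\nabla^S\psi|(q)$. Then
$z^2\le4nz+4n^2$, so $z\le5n$. Since $\frac12|\nabla^Su|\le T\le|\nabla^Su|$, a
second use of \eqref{crit} yields
\[
  \frac{|\nabla^Su(p)|}{2u(p)}\le h(p)\le h(q)
  \le\varphi|\nabla^S\log u|(q)\le z+2\le6n. \qedhere
\]
\end{proof}

On $\R^n$, letting $R\to\infty$ in \eqref{CY} already proves that positive entire
solutions are constant. Under (ANSC) we obtain a Harnack inequality for a
truncation of $u$.

\begin{cor}\label{harnack}
Suppose that $M$ satisfies (ANSC). Let $u$ be a positive solution of
\eqref{mingraph} on $M$ and put $v=\min\{u,1\}$. Then for all sufficiently
large $t$,
\[
  v(y)\le e^{96n}\,v(x)\qquad
  \text{whenever } r(x)=r(y)=t \text{ and } d(x,y)\le t .
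\]
\end{cor}

\begin{proof}
We have $\frac38R^2\lambda(R)\le\int_{R/2}^Rs\lambda(s)\,ds\to0$ as
$R\to\infty$. Thus, if $r(p)$ is large and $R=r(p)/2$, then
$K\ge-\lambda(R)\ge-R^{-2}$ in $B(p,R)$. Proposition~\ref{gradest} gives
\[
  \frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}}\le\frac{24n\,u}{r}
\]
for large $r$. If in addition $u\le1$ and $r\ge48n$, the right-hand side is at
most $1/2$. Then $\sqrt{1+|\nabla u|^2}\le2$, and so $|\nabla\log u|\le48n/r$.
A minimizing geodesic from $x$ to $y$ has length at most $t$ and stays in
$\{r\ge t/2\}$. Along it, $\log v=\min\{\log u,0\}$ is therefore Lipschitz with
constant $96n/t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is not constant, and add a constant so that $\inf_Mu=0$. Since
$u$ solves the linear elliptic equation $\dv(\nu\nabla u)=0$, the strong maximum
principle shows that $u>0$, and that the minimum and the maximum of $u$ over
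$\bar B(o,j)$ are attained at points $x_j$ and $y_j$ with $r(x_j)=r(y_j)=j$.
Clearly $u(x_j)\to0$. Apply Corollary~\ref{harnack} to each step of the chains
given by Lemma~\ref{chain}. For a fixed $m$ and infinitely many $j$, we get
\[
  0<v(o)\le v(y_j)\le e^{96nm}\,v(x_j).
\]
The right-hand side tends to $0$, a contradiction.

For the last assertion, a Cartan--Hadamard manifold is diffeomorphic to $\R^n$
and so has one end. A solution of the asymptotic Dirichlet problem is continuous
on a compactification of $M$, hence bounded, hence constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abresch, \emph{Lower curvature bounds, Toponogov's theorem, and
bounded topology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 651--670.

\bibitem{AM} L. J. Al\'{\i}as and M. A. Mero\~no, \emph{A short proof of
Bernstein's theorem via the Omori--Yau maximum principle}, arXiv:2609.33643 (2026).

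\bibitem{BDM} E. Bombieri, E. De Giorgi, and M. Miranda, \emph{Una maggiorazione
a priori relativa alle ipersuperfici minimali non parametriche}, Arch. Rational
Mech. Anal. \textbf{32} (1969), 255--267.

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with
an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{CHH} J.-B. Casteras, E. Heinonen, and I. Holopainen, \emph{Existence and
non-existence of minimal graphic and $p$-harmonic functions}, Proc. Roy. Soc.
Edinburgh Sect. A \textbf{150} (2020), 341--366; arXiv:1701.00953.

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
\textbf{28} (1975), 333--354.

\bibitem{CMMR} G. Colombo, M. Magliaro, L. Mari, and M. Rigoli, \emph{Bernstein
and half-space properties for minimal graphs under Ricci lower bounds}, Int.
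Math. Res. Not. IMRN (2022), no.~23, 18256--18290; arXiv:1911.12054.

\bibitem{Ding} Q. Ding, \emph{Liouville-type theorems for minimal graphs over
manifolds}, Anal. PDE \textbf{14} (2021), 1925--1949.

\bibitem{GW} R. E. Greene and H. Wu, \emph{Function theory on manifolds which
possess a pole}, Lecture Notes in Math. 699, Springer, Berlin, 1979.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, \emph{Stability results for
Harnack inequalities}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 825--890.

\bibitem{Kas} A. Kasue, \emph{A compactification of a manifold with
asymptotically nonnegative curvature}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{21} (1988), 593--622.

\bibitem{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound for
solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math.
\textbf{45}, Part 2, Amer. Math. Soc., 1986, 81--89.

\bibitem{LT} P. Li and L.-F. Tam, \emph{Green's functions, harmonic functions,
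and volume comparison}, J. Differential Geom. \textbf{41} (1995), 277--318.

\bibitem{Pet} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry},
Surveys in Differential Geometry XI, Int. Press, 2007, 137--201.

\bibitem{RSS} H. Rosenberg, F. Schulze, and J. Spruck, \emph{The half-space
property and entire positive minimal graphs in $M\times\R$}, J. Differential
Geom. \textbf{95} (2013), 321--336.

\bibitem{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian
manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
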